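\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1}. \textit{#2}\par\noindent}

\title{Global structure of the fixed point forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a permutation of size $n$, move its first entry $k$ to position $k$, and repeat until $1$ comes first. The trajectories of this map form the fixed point forest. Johnson, Schilling and Slivken found its local limit and asked about its global structure, which we determine here. We prove McKinley's conjecture that the largest tree has $(1+o(1))(n-1)!$ vertices, and we show that the second largest has $(\frac12+o(1))(n-2)!$. The mean distance from a random permutation to the base of its tree is asymptotic to a constant times $2^n/n$. The typical distance is only of order $n^{1/U}/\log n$, with $U$ uniform on $[0,1]$, and we identify its limit law in terms of a P\'olya urn and a delay equation. Finally, the rescaled largest tree converges to a deterministic compact real tree of infinite box dimension.
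\end{abstract}

\section{Introduction}

\subsection{Fixed point forest}

Shuffle the cards $1,\ldots,n$ and play the following game. If the top card is $k\neq1$, put it back so that it becomes the $k$-th card from the top. We call this a \emph{move}, or a \emph{play} of $k$. The game ends when card $1$ is on top. We identify a deck with the permutation $\pi=\pi(1)\cdots\pi(n)$ read from the top down, and we say that lower cards are \emph{behind} higher ones. Joining each deck to its successor gives the \emph{fixed point forest} $F_n$. Every tree of $F_n$ contains exactly one permutation starting with $1$, its \emph{base}. Write $T_n$ for the tree based at the identity and $R(\pi)$ for the distance from $\pi$ to its base. Let $\pi_n$ be a uniformly random permutation and $R_n=R(\pi_n)$.

McKinley \cite{McKinley} proved that the longest game has $2^{n-1}-1$ moves and starts from $23\cdots n1$. She also proved that $1/n\le\P[\pi_n\in T_n]\le e/n$, conjectured that the lower bound is asymptotically correct, and asked for the average length of the game. Johnson, Schilling and Slivken \cite{JSS} found the local weak limit of $F_n$ and used it to study paths towards the leaves. Regan and Slivken \cite{RS} went on to study the number of descendants of a vertex. The local limit has no base, so it does not bear on McKinley's problems. These are restated in \cite[Section~6]{JSS}, along with questions about the next largest trees, membership in $T_n$, the fluctuations of $R_n$, and the existence of a scaling limit.

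This paper answers these questions as follows.
\begin{itemize}
\item McKinley's conjecture holds: $n\P[\pi_n\in T_n]=1+O(\log n/n)$. For fixed $r\ge2$, the $r$-th largest tree has $(\lambda_r+o(1))(n-2)!$ vertices, where $\lambda_2=1/2$, $\lambda_3=1/3$, and every $\lambda_r$ is a positive rational (Theorem~\ref{thm:sizes}). Lemma~\ref{lem:exits} gives an arithmetic test for membership in $T_n$ that runs in polynomial time.
\item There is a constant $\kappa>0$ such that $\E R_n=(\kappa+O(1/n))\,2^n/n$. We also find the asymptotics of all other positive moments (Theorem~\ref{thm:moments}).
\item With distances divided by $2^{n-1}$, the tree $T_n$ converges to a compact real tree (Theorem~\ref{thm:scaling}).
\item A typical game is far shorter than the average one. In a natural coupling of the $\pi_n$,
\[
 R_n\sim\gamma(U)\,Z\,\frac{n^{1/U}}{\log n}\qquad\text{almost surely}
\]
(Theorem~\ref{thm:limit}). Here $U$ is the limiting fraction of the deck behind card $1$, the variable $Z$ is an explicit infinite product, and $\gamma$ is a deterministic function. In particular, $\P[R_n>n^t]\to1/t$ for every $t\ge1$.
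\end{itemize}
The constant $\kappa$ is given by a geometrically convergent sequence of rationals, and $\gamma$ by a delay equation. We do not have closed forms for them.

\subsection{Adding the cards one at a time}

All of our proofs rest on one observation. The order in which the cards larger than $k$ are played does not depend on how the other cards are arranged among their positions. We can therefore build the list of moves by inserting the plays of $n$, then those of $n-1$, and so on. The rule for doing this is simple: \emph{between two consecutive plays of $k$, the number of plays of larger cards equals the number of smaller cards that have still never been on top at the second play.}

\begin{example}
The game $3421\to4231\to2314\to3214\to2134\to1234$ has the list of moves $34232$, which is built in the stages $4$, $343$, $34232$. At the second play of $3$, the only smaller card that has not been on top is $1$. Accordingly, one larger card is played between the two $3$'s.
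\end{example}

Suppose that $\beta_k$ of the cards $1,\ldots,k-1$ start at or behind card $1$. Late in the game, card $k$ is played about once for every $\beta_k$ plays of larger cards, so inserting it multiplies the length of the list by roughly $1+1/\beta_k$. If card $1$ is last, then every $\beta_k$ is $1$ and the length is exponential. These decks determine $\E R_n$. In a typical deck $\beta_k\approx Uk$, and the length is a power of $n$. The base depends on the phase at which the plays of $k$ fall modulo $\beta_k$. We will see that every phase has a definite chance of occurring, so a deck is unlikely to be sorted when many $\beta_k$ exceed $1$.

\subsection{Comparison to other known processes}

The game is a special case of the homing procedure of Elizalde and Winkler \cite{EW}, in which any misplaced card may be moved. They show that the worst case is again $2^{n-1}-1$ moves, while random choices take $O(n^2)$ moves on average. Parlett \cite{Parlett} places the game in a family that includes Conway's Topswops, and studies worst cases and the decks that no member of the family sorts. We know of no earlier asymptotics for $R_n$ or $\abs{T_n}$.

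Repeated multiplication by $1+1/\beta$ with rounding is familiar from the Josephus problem \cite{OW}. Our bound \eqref{eq:product} resembles the product bound for paths to leaves in \cite[Section~4]{JSS}, and Lemma~\ref{lem:exits}(i) parallels the uniqueness of bumping orders in \cite{RS}. Section~\ref{sec:limit} follows the outline of the differential equation method \cite{Wormald}, but needs a separate stability estimate because our equation has a delay and a singularity. The positivity of $\gamma$ uses the semicontinuity of logarithmic integrals, as in Szeg\H{o}'s theorem \cite{Simon}.

\section{The limiting objects}\label{sec:objects}

This section defines $Z$ and $\gamma$. It is used only in Section~\ref{sec:limit}.

\subsection{A product over a P\'olya urn}

Let $\xi_1,\xi_2,\ldots$ be independent and uniform on $[0,1]$, and put $U=\xi_1$. We couple the permutations $\pi_n$ by listing $1,\ldots,n$ in decreasing order of $\xi_1,\ldots,\xi_n$. For $l\ge2$ and $y\in[U,1]$, let $B_l(y)=\#\{l'<l:\xi_{l'}\le y\}\ge1$. The sequence $B_l(U)$ counts the balls of one color in a standard P\'olya urn. By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, almost surely
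\begin{equation}\label{eq:dkw}
 \sup_y\abs{B_l(y)-ly}=O(l^{2/3}).
\end{equation}

\begin{lemma}\label{lem:Z}
Almost surely, $k^{-1/y}\prod_{l=2}^k(1+1/B_l(y))$ converges as $k\to\infty$, uniformly for $y\in[U,1]$, to a positive, bounded, right-continuous function $Z(y)$.
\end{lemma}
\begin{proof}
The logarithm is the sum over $2\le l\le k$ of $\log(1+1/B_l(y))-y^{-1}\log(l/(l-1))$. These terms are right-continuous in $y$, and by \eqref{eq:dkw} they are $O(l^{-4/3})$ uniformly in $y$.
\end{proof}

We set $Z=Z(U)$.

\subsection{The delay equation}

Fix $u\in(0,1)$. Constants $C$ may depend on $u$. A \emph{profile} is a nonincreasing function $\eta\colon\mathbb R\to[u,1]$ equal to $1$ on $(-\infty,0)$. For $x\in(0,1]$, put $\psi(s)=s-x\eta(s)$ and define $G=G[\eta,x]$ by
\begin{equation}\label{eq:G}
 G(s)=1-\eta(s)+G(\psi(s)),\qquad G(s)=0\text{ for }s<0.
\end{equation}
Since $\psi$ is increasing and $\psi(s)\le s-ux$, the function $G$ is well defined and nondecreasing, and $0\le G(s)\le1+s/(ux)$ for $s\ge0$. The function $\Theta(s)=s+xG(s)$ satisfies
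\begin{equation}\label{eq:Theta}
 \Theta(s)=x+\Theta(\psi(s)),\qquad\Theta(s)=s\text{ for }s<0.
\end{equation}

\begin{lemma}\label{lem:crude}
Let $\eta,\tilde\eta$ be profiles, with $\eta$ being $u^{-1}$-Lipschitz. If $S\ge0$, $s,\tilde s\le S$ and $\tilde x\ge x/2$, then
\[
 \bigl|G[\eta,x](s)-G[\tilde\eta,\tilde x](\tilde s)\bigr|\le x^{-2}e^{C(S+1)}\Bigl(\abs{s-\tilde s}+\abs{x-\tilde x}+\sup_{t\le S}\abs{\eta(t)-\tilde\eta(t)}\Bigr).
\]
\end{lemma}
\begin{proof}
Call the expression in parentheses $\eps$, and let $s_m=\psi^m(s)$ and $\tilde s_m=\tilde\psi^m(\tilde s)$. Both sequences are negative after $K\le C(S+1)/x$ steps. We have $\abs{s_{m+1}-\tilde s_{m+1}}\le(1+x/u)\abs{s_m-\tilde s_m}+\eps$, so $\abs{s_m-\tilde s_m}\le Ke^{C(S+1)}\eps$ for $m<K$. Now sum $\abs{\eta(s_m)-\tilde\eta(\tilde s_m)}$ over $m<K$.
\end{proof}

The \emph{delay equation} for a function $\nu$ on $[u,1]\times(0,1-u]$ is
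\begin{equation}\label{eq:delay}
 \nu(y,x)=u(1-y)+\int_x^{1-u}G_{x'}(\nu(y,x'))\,dx',\qquad G_x=G[\eta_x,x].
\end{equation}
Here $\eta_x$ is the inverse of the decreasing function $\nu(\cdot,x)$, extended by $1$ on the left and by $u$ on the right. It will turn out that $n\nu(y,x)$ approximates the number of plays of cards larger than $xn$ before the card starting in position $(1-y)n$ reaches the top.

To solve \eqref{eq:delay}, consider the continuous functions $\nu$ such that $\nu(1,x)=0$, $\nu(y,x)-\nu(y',x)\ge u(y'-y)$ for $y<y'$, and $\nu(y,x)\le w(x)$, where $-w'=1+w/(ux)$ and $w(1-u)=1$. The right side of \eqref{eq:delay} preserves this class. Within it, $\eta_x$ is $u^{-1}$-Lipschitz and $\|\eta_x-\tilde\eta_x\|_\infty\le u^{-1}\|\nu(\cdot,x)-\tilde\nu(\cdot,x)\|_\infty$. By Lemma~\ref{lem:crude}, Picard iteration converges on every range $x\ge x_1>0$ and gives a unique solution in the class. From now on $\nu$ denotes this solution.

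The solutions for different $u$ agree on their common domain. This follows from uniqueness and two facts. First, $G_x(\nu(y,x))$ involves only the values $\nu(y',x)$ with $y'\ge y$. Second, $(1-x)(1-y)$ solves $-\partial_x\nu=G_x(\nu)$ in the region $x+y\ge1$, because there $\psi(\nu)\le0$ and so $G_x(\nu)=1-y$.

Let $\mu_x$ be the measure on $[u,1]$ with density $\rho_x(y)=-x^{1/y-1}\partial_y\nu(y,x)$.

\begin{proposition}\label{prop:mu}
There is a finite measure $\mu$ on $[u,1]$ such that for every interval $I\subseteq[u,y']$,
\begin{equation}\label{eq:murate}
 \abs{\mu_x(I)-\mu(I)}\le x^{1/y'}\log(1/u).
\end{equation}
The derivative $\rho(y)=\frac{d}{dy}\mu([u,y])$ is finite and positive for almost every $y$. Moreover, $\nu(u,x)\le Cx^{1-1/u}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:crude} and Gronwall's inequality, $\nu(\cdot,x)$ is Lipschitz, locally uniformly in $x$. Its inverse is Lipschitz too, as are $\psi$ and $\psi^{-1}$. Thus the chain rule holds almost everywhere in what follows. Take $\psi$ and $\Theta$ for the pair $(\eta_x,x)$, and put
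\[
 D_x(s)=\frac1x\Bigl(\Theta(s)-\int_0^s\frac{dt}{\eta_x(t)}\Bigr).
\]
Differentiating \eqref{eq:delay} in $y$ gives, for almost every $y$,
\begin{equation}\label{eq:logrho}
 -\partial_x\log\rho_x(y)=G_x'(\nu(y,x))-\frac{1/y-1}{x}=D_x'(\nu(y,x)).
\end{equation}

\step{1}{Convergence.}
By \eqref{eq:Theta}, $D_x(s)-D_x(\psi(s))=1-x^{-1}\int_{\psi(s)}^s dt/\eta_x(t)$. This lies between $0$ and
\[
 1-\frac{\eta_x(s)}{\eta_x(\psi(s))}\le\log\frac{\eta_x(\psi(s))}{\eta_x(s)}.
\]
Summing along the orbit of $\psi$ gives $0\le D_x\le\log(1/u)$. By \eqref{eq:logrho},
\[
 -\partial_x\mu_x([y,y'])=\int_{\nu(y',x)}^{\nu(y,x)}x^{1/\eta_x(s)-1}D_x'(s)\,ds.
\]
The weight in the integral is positive and nonincreasing in $s$. By the second mean value theorem, the integral is at most $x^{1/y'-1}\log(1/u)$ in absolute value. Integrating in $x$ shows that the distribution functions of $\mu_x$ converge uniformly as $x\to0$, and it gives \eqref{eq:murate}. The last assertion follows from $\nu(u,x)\le x^{1-1/u}\mu_x([u,1])$.

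\step{2}{Positivity.}
Let $S=\nu(u,x)$ and $f=-\eta_x'$. Then $\psi'=1+xf$, and $\Theta'=(\Theta'\circ\psi)\psi'$ by \eqref{eq:Theta}. A change of variables, together with $\Theta'=1$ on the negative axis, gives
\[
 x\int_0^S\Theta'f\ \ge\ \int_0^S\Theta'\log\psi'
 =\int_0^S\Theta'\log\Theta'-\int_{\psi(0)}^{\psi(S)}\Theta'\log\Theta'
 =\int_{\psi(S)}^S\Theta'\log\Theta'.
\]
The interval $[\psi(S),S]$ has length $ux$, and $\Theta'$ has integral $x$ over it. By Jensen's inequality, the right side is at least $x\log(1/u)$. Hence \eqref{eq:logrho} yields
\[
 -\partial_x\int_u^1\log\rho_x(y)\,dy=\int_0^SD_x'f=\frac1x\Bigl(\int_0^S\Theta'f-\log\frac1u\Bigr)\ge0.
\]
Thus $\int\log\rho_x\ge\int\log\rho_{1-u}\ge-C$ for all $x$.

Divide $[u,1]$ into $2^m$ equal intervals $I$, and let $\rho^{(m)}$ equal $\mu(I)/\abs I$ on $I$. Applying Jensen's inequality on each $I$ and letting $x\to0$ gives $\int\log\rho^{(m)}\ge-C$. Since $\int\log^+\rho^{(m)}\le\mu([u,1])$, the integrals $\int\log^-\rho^{(m)}$ are bounded. By Lebesgue's theorem, $\rho$ exists and is finite almost everywhere, and $\rho^{(m)}\to\rho$ almost everywhere. Fatou's lemma now gives $\int\log^-\rho<\infty$.
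\end{proof}

\begin{definition}
For almost every $y\in(0,1)$, let $\gamma(y)=y\rho(y)\in(0,\infty)$, computed with any $u<y$.
\end{definition}

\section{Combinatorics of paths to the base}\label{sec:comb}

Fix a deck $\pi$ and a \emph{level} $k\in\{1,\ldots,n\}$. Call the cards $1,\ldots,k$ \emph{blanks} and the others \emph{live}. In the \emph{$k$-game}, a blank that reaches the top is discarded. A live card $c$ that reaches the top is played, which now means that it is reinserted with exactly $n-c$ cards beneath it. The game ends when the last blank is discarded. Only plays count as moves, and \emph{time} is the number of moves made so far. The $n$-game has no moves, and the $1$-game is the original game.

The \emph{back} is the set of the bottom $n-k$ places. Each move inserts a card into the back and pushes the highest card of the back out of it. The cards outside the back form a queue. Since there are $n-k$ live cards,
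\begin{equation}\label{eq:balance}
 \#\{\text{live cards outside the back}\}=\#\{\text{blanks in the back}\}.
\end{equation}
Number the blanks from the top down, and let $z_1\le\cdots\le z_k$ be the times at which they are discarded. For integers $s$ and $t$, put
\[
 d_m=z_m-(k-m),\qquad b(t)=\#\{m:d_m>t\},\qquad\Phi(t)=t+b(t),\qquad Y(s)=\#\{m:z_m>s\}.
\]
All of these depend on $k$. The next lemma describes the passage from $k$ to $k-1$. It also shows, by induction, that all the games terminate.

\begin{lemma}\label{lem:insert}
Let $k\ge2$, and suppose that card $k$ is the $r$-th blank.
\begin{enumerate}
\item The $m$-th blank is in the back at time $t\ge0$ if and only if $t<d_m$.
\item The increments of $\Phi$ are $0$ or $1$, and $\Phi(d_m-1)=\Phi(d_m)=z_m$. Also, $\Phi(t)\le s$ if and only if $t\le s-Y(s)$.
\item If $r=k$, the $(k-1)$-game is an initial part of the $k$-game. If $r<k$, its moves are those of the $k$-game with one play of card $k$ inserted at each of the times
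\[
 z_r<\Phi(z_r)<\Phi^2(z_r)<\cdots<z_k.
\]
The gap between two consecutive such times equals the number of cards smaller than $k$ that are left in the deck at the later play.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that the $m$-th blank starts in the back. Just after it is pushed out, $k-m$ blanks remain there, so by \eqref{eq:balance} there are $k-m$ live cards above it. Each is played once and lands beneath it. Hence it was pushed out at time $z_m-(k-m)$. If instead it starts in a position $i\le k$, then $z_m=i-m$ and $d_m=i-k\le0$.

(ii) The first two claims hold because $d_1<\cdots<d_k$. For the last, let $m=k-Y(s)$ and $t=s-Y(s)$. Then $d_l\le t$ for $l\le m$ and $d_l\ge t+2$ for $l>m$. So $\Phi(t)=s$ and $\Phi(t+1)=s+1$.

(iii) When card $k$ is played, it is put directly above the back. From then on it never enters the back, so it has no effect on the other cards. It first reaches the top at time $z_r$, unless $r=k$, in which case the $(k-1)$-game is over by then. A play at time $t$ puts it above $b(t)$ blanks and, by \eqref{eq:balance}, beneath $b(t)$ live cards. If $t<z_k$, then $b(t)\ge1$, and it returns to the top at time $t+b(t)$ with exactly these blanks left. If $t=z_k$, no blank is beneath it, and the game ends before it returns.
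\end{proof}

In particular, the discard times at level $k-1$ are
\begin{equation}\label{eq:recursion}
 z_m\quad(m<r),\qquad z_m+1+\#\{l\ge0:\Phi^l(z_r)<d_m\}\quad(m>r).
\end{equation}
As $\Phi$ is a translation between consecutive $d_m$, an orbit can be followed with $O(k)$ divisions. All levels can thus be computed with $O(n^2)$ arithmetic operations on integers of $O(n)$ bits.

Let $\beta_k(i)$ be the number of cards smaller than $k$ in positions $i,\ldots,n$ of $\pi$. If $\beta_{k+1}(i)\ge1$, let $N_k(i)$ be the time at which $\pi(i)$ first reaches the top in the $k$-game. It is nondecreasing in $i$. We abbreviate $N_k=N_k(\pi^{-1}(1))$, so that $R(\pi)=N_1$. Finally, for $i\le\pi^{-1}(1)$ let
\[
 \Pi_k(i)=\prod_{2\le l\le k,\ \pi^{-1}(l)<i}\Bigl(1+\frac1{\beta_l(i)}\Bigr).
\]

\begin{lemma}\label{lem:window}
Whenever $N_k(i)$ is defined,
\begin{equation}\label{eq:product}
 1+\frac{N_k(i)}{\beta_{k+1}(i)}\le\prod_{l=k+1}^n\Bigl(1+\frac1{\beta_l(i)}\Bigr).
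\end{equation}
If $i\le i'\le\pi^{-1}(1)$ and $\Delta_k=N_k(i')-N_k(i)$, then
\begin{equation}\label{eq:window}
 (\Delta_k-k)\,\Pi_k(i)\le\Delta_1\le(\Delta_k+k)\,\Pi_k(i').
\end{equation}
\end{lemma}
\begin{proof}
Take any $i\le i'$ with $\beta_k(i')\ge1$. The difference $A=\Delta_{k-1}-\Delta_k$ counts the plays of card $k$ between the first arrivals of $\pi(i)$ and $\pi(i')$ at the top. It is zero if $\pi^{-1}(k)\ge i'$. By Lemma~\ref{lem:insert}(iii), the gaps between these plays are at least $\beta_k(i')$, so
\begin{equation}\label{eq:A}
 A\le1+\Delta_k/\beta_k(i').
\end{equation}
If $\pi^{-1}(k)<i$, then card $k$ is first played before this period, and it is last played at time $z_k\ge N_k(i')$. The period is then covered by at most $A+1$ gaps, each of length at most $\beta_k(i)$. So $A\ge\Delta_k/\beta_k(i)-1$. Iterating the two bounds gives \eqref{eq:window}.

Let $Q_k$ be the left side of \eqref{eq:product}, so that $Q_n=1$. It suffices to show $Q_{k-1}\le(1+1/\beta_k(i))Q_k$. If $\pi^{-1}(k)<i$, this is \eqref{eq:A} for the positions $1$ and $i$. Otherwise it holds because $N_{k-1}(i)=N_k(i)$ and $\beta_{k+1}(i)=\beta_k(i)+1$.
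\end{proof}

If card $c$ is behind card $1$, then $\beta_l(\pi^{-1}(1))\ge2$ for $l>c$, and \eqref{eq:product} gives
\begin{equation}\label{eq:short}
 R(\pi)\le2^{n-1}(3/4)^{n-c}.
\end{equation}
For the opposite situation, define $W_j=2^{-j}(N_{n-j}+1)$. Thus $W_0=1$ and $W_{n-1}=2^{1-n}(R(\pi)+1)$.

\begin{lemma}\label{lem:double}
Let $k=n-j\ge2$, and suppose that none of $2,\ldots,k$ is behind card $1$. Then card $k$ is played at every time from $z_{k-1}$ to $z_k=N_k$, and $z_{k-1}\le2(3/2)^j$. Consequently,
\[
 0\le W_j-W_{j+1}\le(3/4)^j\qquad\text{and}\qquad0\le W_j-W_{n-1}\le4(3/4)^j.
\]
\end{lemma}
\begin{proof}
The orbit of card $k$ starts at or before $z_{k-1}$. Since $\Phi$ is nondecreasing and $\Phi(t)=t+1$ for $z_{k-1}-1\le t<z_k$, the orbit visits all of $z_{k-1},\ldots,z_k$. The bound on $z_{k-1}$ is \eqref{eq:product} at the position of the $(k-1)$-th blank. It follows that $0\le2(N_k+1)-(N_{k-1}+1)\le2(3/2)^j$, which is the first displayed bound. The hypothesis also holds at all lower levels, and summing gives the second.
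\end{proof}

\section{Sizes of the largest trees}

\begin{theorem}\label{thm:sizes}\
\begin{enumerate}
\item There is a constant $C$ such that for all $n\ge3$,
\[
 (n-1)!+(n-2)!\le\abs{T_n}\le(n-1)!+C(n-2)!\log n.
\]
\item There are positive rationals $\lambda_2=\frac12>\lambda_3=\frac13>\lambda_4\ge\lambda_5\ge\cdots$, tending to $0$, such that for fixed $r\ge2$ the $r$-th largest tree of $F_n$ has $(\lambda_r+o(1))(n-2)!$ vertices. For large $n$, the base of the second largest tree is the transposition of $n-2$ and $n-1$.
\end{enumerate}
\end{theorem}

The \emph{tail} of $\pi$ is the word formed by the cards behind card $1$. These cards are never played in the original game. Every card in front of card $1$ eventually \emph{exits}, meaning that it is played and lands behind card $1$. It is not played again after that.

For a card $k$ in front of card $1$, suppose that $k$ and $1$ are the $r$-th and $m$-th blanks at level $k$. By Lemma~\ref{lem:insert}, card $k$ exits at the first point $t$ of the orbit $z_r,\Phi(z_r),\ldots$ with $t\ge d_m$. We call $t$ its \emph{exit time}. It lies in $[d_m,z_m]$, which contains $\beta_k(\pi^{-1}(1))$ integers. Every move of the $k$-game between times $t$ and $z_m$ is an exit, since card $1$ is then outside the back. So exactly $z_m-t$ larger cards exit after card $k$.

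\begin{lemma}\label{lem:exits}\
\begin{enumerate}
\item The tail and the base of $\pi$ determine the order in which the cards exit.
\item We have $\pi\in T_n$ if and only if the tail is increasing and every card $k$ in front of card $1$ has exit time $z_m$ at level $k$. Every deck ending in $1$ belongs to $T_n$.
\item Suppose that $k<\pi^{-1}(1)$. For every integer $t\in[d_m,z_m]$, some $t_0\in\{0,\ldots,b(0)\}$ has an orbit that first enters $[d_m,\infty)$ at $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A card $c$ that has been played stays in positions at most $c$. Just after an exit, the exiting card is a fixed point, and all cards ahead of it have moved up by one. So it is the first fixed point behind card $1$ that does not belong to the original tail. This lets us undo the exits one at a time, starting from the base.

(ii) The condition on exit times says that the cards exit in decreasing order. In that case each of them stays in its own position, and the base is the identity exactly when the tail is increasing. Otherwise some card is displaced by a larger card exiting after it, and the base is not the identity. If $\pi(n)=1$, then $d_m=z_m$ at every level.

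(iii) Here $d_m\ge1$, $\Phi(0)=b(0)$ and $\Phi(d_m-1)=z_m$. Since the increments of $\Phi$ are $0$ or $1$, every integer $t\in(b(0),z_m]$ equals $\Phi(t')$ for some $0\le t'<d_m$, and then $t'<t$. Repeat until the value is at most $b(0)$.
\end{proof}

By the remark after \eqref{eq:recursion}, the criterion in (ii) can be checked with $O(n^2)$ arithmetic operations, however long the game lasts.

\begin{lemma}\label{lem:spread}
There is a constant $C$ such that for every base $\sigma$, every possible tail $\tau$ of length $\ell\ge1$, and every card $c$ in $\tau$,
\[
 p(\sigma\mid\tau):=\P[\pi_n\text{ has base }\sigma\mid\pi_n\text{ has tail }\tau]\le\frac{C\ell}{n+1-c}.
\]
\end{lemma}
\begin{proof}
Condition on the tail. By Lemma~\ref{lem:exits}(i), at most one exit order leads to $\sigma$. Let $E_k$ be the event that the cards larger than $k$ exit in the relative order it prescribes. Let $\mathcal H_k$ record the positions of the cards larger than $k$ that start beyond position $k$, and the relative order of the other cards larger than $k$. This information determines the moves of the $k$-game up to the arrival of card $1$ at the top. Hence it determines $E_k$.

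Suppose that $c<k<n-\ell$ and that $k$ is not in $\tau$. Put $j=n-k$ and $b=b(0)\le j$. The first $k$ positions hold $b$ live cards and $k-b$ blanks. Given $\mathcal H_k$, card $k$ is one of these blanks with probability at least $(k-b)/k$. If it is, the time of its first play is the number of live cards ahead of it, which is uniform on $\{0,\ldots,b\}$.

There are at least two possible exit times, because $c<k$, and $E_{k-1}$ allows at most one of them. The function $\Phi$ on $[0,\infty)$ and the interval $[d_m,z_m]$ are determined by $\mathcal H_k$. By Lemma~\ref{lem:exits}(iii), at least one starting time in $\{0,\ldots,b\}$ leads to a forbidden exit time. Therefore
\[
 \P[E_{k-1}]\le\Bigl(1-\frac{k-j}{k(j+1)}\Bigr)\P[E_k]\le\exp\Bigl(\frac1k-\frac1{j+1}\Bigr)\P[E_k].
\]
This applies to all but at most $2\ell+1$ of the integers $0\le j<(n-c)/2$. For these integers $k>n/2$, so the terms $1/k$ have bounded sum. The terms $1/(j+1)$ sum to at least $\log(n+1-c)-\log\ell-O(1)$. Since $E_{k-1}\subseteq E_k$ for all $k$, the lemma follows.
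\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
The tree with base $\sigma$ has
\begin{equation}\label{eq:size}
 \sum_\tau(n-1-\abs\tau)!\;p(\sigma\mid\tau)
\end{equation}
vertices, where $\tau$ runs over the subsequences of $\sigma(2)\cdots\sigma(n)$.

(i) For the identity, the empty tail contributes $(n-1)!$ and the tail $n$ contributes $(n-2)!$. To bound the contribution of tails of length $\ell\ge1$, choose one card $c$ of the tail and then the others. By Lemma~\ref{lem:spread}, this contribution is at most
\[
 (n-1-\ell)!\binom{n-2}{\ell-1}\sum_{c=2}^n\frac{C\ell}{n+1-c}=O\Bigl(\frac{\ell}{(\ell-1)!}\,(n-2)!\log n\Bigr).
\]
Summing over $\ell$ proves (i).

(ii) Any other base $\sigma$ has a card $c$ with $\sigma^{-1}(c)>c$. Such a card has never been played, so it belongs to every tail contributing to \eqref{eq:size}. For $\ell\ge2$, apply Lemma~\ref{lem:spread} to a second card of the tail. The calculation above, with $\binom{n-3}{\ell-2}$ in place of $\binom{n-2}{\ell-1}$, shows that the tree has
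\[
 (n-2)!\,\bigl(p(\sigma\mid c)+O(\log n/n)\bigr)
\]
vertices, uniformly in $\sigma$. If $p(\sigma\mid c)>0$, then $c$ is the only card with $\sigma^{-1}(c)>c$. Write $c=n-j$. Since $p(\sigma\mid c)\le C/(j+1)$, it remains to find these probabilities for fixed $j$.

With tail $c$, the cards smaller than $c$ exit last and in decreasing order. So the base is determined by the exit order of the $j$ largest cards. With probability $1-o(1)$, none of these starts in the last $j$ positions. Given this, their relative order is uniform, and it determines their exit order by a rule that does not depend on $n$.

Add the cards $n-i$ for $i=1,\ldots,j-1$ in turn. Each has a uniform starting time in $\{0,\ldots,i\}$ and two possible exit times. Both exit times occur: this is Lemma~\ref{lem:exits}(iii) for $i\ge2$, and cards $n$ and $n-1$ simply exit in the order in which they lie. Hence there are $2^{j-1}$ exit orders. Their limiting probabilities are positive rationals, each at most $\prod_{i=1}^{j-1}i/(i+1)=1/j$. One order gives the identity, and the rest give distinct other bases.

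For $j=2$, the other order has probability $1/2$ and gives the transposition of $n-2$ and $n-1$. For $j=3$, checking the six arrangements shows that the orders $(n-1,n,n-2)$, $(n-1,n-2,n)$ and $(n,n-2,n-1)$ have probabilities $1/3$, $1/6$ and $1/6$. For $j\ge4$, all probabilities are at most $1/4$. Listing the probabilities of the nonidentity bases for all $j\ge2$ in decreasing order gives $\lambda_2,\lambda_3,\ldots$.
\end{proof}

\section{Moments and the scaling limit}

Let $k=n-j$. The \emph{$k$-state} of a deck is the word obtained by deleting the blanks in the first $k$ positions and replacing the other blanks by the symbol $*$. It determines the moves of the $k$-game. If each live card $c$ is renamed $n-c$, then the evolution of the state depends only on $j$ and not on $n$. Call a state \emph{generic} if its last $j$ letters are all $*$. There are $j!$ generic states.

\subsection{Moments of the distance to the base}

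For a deck ending in $1$, the number $W_j$ is a function of the $(n-j)$-state. Order the renamed cards $0,1,2,\ldots$ by independent uniform labels. Let $W_j^*$ be the value of $W_j$ on the generic state that has $0,\ldots,j-1$ in this order. By Lemma~\ref{lem:double}, $0\le W_j^*-W_{j+1}^*\le(3/4)^j$. We define
\[
 W=\lim_{j\to\infty}W_j^*\in[0,1],\qquad\kappa=\tfrac12\E W.
\]
The rational number $\frac12\E W_j^*$ is thus within $2(3/4)^j$ of $\kappa$.

\begin{theorem}\label{thm:moments}
We have $\kappa>0$ and
\[
 \E R_n=\Bigl(\kappa+O\Bigl(\frac1n\Bigr)\Bigr)\frac{2^n}{n}.
\]
For every $p>0$, we have $\E R_n^p\sim\E[W^p]\,2^{p(n-1)}/n$.
\end{theorem}
\begin{proof}
The smallest card behind card $1$ is $c$ with probability $1/(c(c-1))$. By \eqref{eq:short}, the decks not ending in $1$ contribute at most
\[
 2^{p(n-1)}\sum_{c=2}^n\frac{(3/4)^{p(n-c)}}{c(c-1)}=O(2^{pn}/n^2)
\]
to $\E R_n^p$.

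Now condition on $\pi_n(n)=1$, an event of probability $1/n$. The $(n-j)$-state is generic with probability $1-O(j^2/n)$, and it is then uniform among the generic states. By Lemma~\ref{lem:double}, $W_{n-1}$ converges to $W$ in distribution. These variables lie in $[0,1]$, so their moments converge. Comparing $W_j-W_{j+1}$ with $W^*_j-W^*_{j+1}$ for each $j$ gives more precisely
\[
 \abs{\E W_{n-1}-\E W}\le\sum_{j\ge0}(3/4)^j\,O\bigl((j+1)^2/n\bigr)=O(1/n).
\]

It remains to show that $\E W>0$. Consider the gap $z_k-z_{k-1}$ between the last two blanks. By Lemma~\ref{lem:double}, each move in this gap is followed by a play of card $k$, so the gap at least doubles from level $k$ to level $k-1$. In the generic $(n-2)$-state with $n-1$ ahead of $n$, the moves are $n-1,n,n-1$, and the gap is $1$. The gap at level $2$ is then at least $2^{n-4}$. Hence $\P[W\ge1/8]\ge1/2$.
\end{proof}

\subsection{Scaling limit of the largest tree}

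We use two standard facts. The space of compact rooted measured metric spaces is complete in the Gromov--Hausdorff--Prokhorov distance \cite{ADH}. A Gromov--Hausdorff limit of compact real trees is a compact real tree \cite{EPW}.

\begin{theorem}\label{thm:scaling}
Root $T_n$ at the identity, give it the uniform probability measure, and divide its graph distance by $2^{n-1}$. Then $T_n$ converges in the Gromov--Hausdorff--Prokhorov sense to a compact real tree of height $1$ and infinite box dimension. The height of a point sampled from the limiting measure has the law of $W$.
\end{theorem}
\begin{proof}
Write $k=n-j$ and $\eps_j=2^n(3/4)^j$, and let $d$ denote graph distance. Let $T_n^k$ be the set of decks in $T_n$ with none of $2,\ldots,k$ behind card $1$. A deck stays in $T_n^k$ until card $1$ has reached position $k$. By \eqref{eq:short}, the rest of $T_n$ lies within distance $\eps_j$ of the root. By Lemma~\ref{lem:double},
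\begin{equation}\label{eq:depth}
 R(\pi)=2^{k-1}N_k+O(\eps_j)\qquad\text{for }\pi\in T_n^k.
\end{equation}

\step{1}{Decks in $T_n^k$ with the same $k$-state are at distance $O(\eps_j)$.}
For $k=1$, the two decks are equal. For $k\ge2$, Lemma~\ref{lem:double} gives a time $t\le2(3/2)^j$ at which card $k$ is played from both decks. Just after this play, the two resulting decks lie in $T_n^{k-1}$ and have the same $(k-1)$-state. Each $(k-1)$-game has made at most $2t+1$ moves. By \eqref{eq:depth} at level $k-1$, each deck has therefore traveled a distance $O(\eps_j)$ in $T_n$. Repeat this at levels $k-1,\ldots,2$ and sum the geometric series.

\step{2}{Comparison with a fixed finite tree.}
Fix $j$ and let $n>2j$. Let $\mathcal S_j$ be the set of states from which the $k$-game leads to the increasing word without $*$'s. The moves make $\mathcal S_j$ a finite rooted tree that does not depend on $n$.

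The states of the decks in $T_n^k$ are exactly the elements of $\mathcal S_j$. To realize a given element, fill in the blanks so that card $1$ is the lowest of them. When card $1$ reaches position $k$, the live cards are sorted, and the first $k$ cards form a deck ending in $1$. By Lemma~\ref{lem:exits}(ii), they get sorted as well. Note also that $N_k$ is the depth of the state in $\mathcal S_j$.

Let $\pi,\pi'\in T_n^k$ have states $s,s'$, with nearest common ancestor $s''$. Let $\hat\pi,\hat\pi'$ be the first decks with state $s''$ on the paths from $\pi,\pi'$ to the base. The paths cannot meet before these points, so
\[
 d(\pi,\pi')=d(\pi,\hat\pi)+d(\hat\pi,\hat\pi')+d(\hat\pi',\pi')=2^{k-1}d(s,s')+O(\eps_j)
\]
by \eqref{eq:depth} and Step~1.

Map each deck of $T_n^k$ to its state, and the rest of $T_n$ to the root. This is a surjection from $2^{1-n}T_n$ onto $2^{-j}\mathcal S_j$ with distortion $O((3/4)^j)$. By Theorem~\ref{thm:sizes}(i), all but a vanishing fraction of the decks in $T_n$ end in $1$. So the image of the uniform measure tends to the uniform measure on generic states. Thus $2^{1-n}T_n$ is within $O((3/4)^j)+o(1)$ of a space depending only on $j$, and the sequence is Cauchy. Filling in the edges shows that the limit is a real tree. Its height is $1$ because the longest game has $2^{n-1}-1$ moves. The law of the height of a random point was found in the proof of Theorem~\ref{thm:moments}.

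\step{3}{Dimension.}
Let $m=n-2j+1$. Consider the $j!$ decks consisting of $2,3,\ldots,m$, then the $j$ largest cards in any order, then $m+1,\ldots,n-j$, and then $1$. All of them lie in $T_n$. The card in position $m$ acts like card $1$ in the deck $23\cdots m1$, so none of the $j$ largest cards is played in the first $2^{m-1}-1$ moves. These decks are therefore at mutual distance at least $2^{n-2j}$. Hence the limit contains $j!$ points at mutual distance at least $4^{-j}$, for every $j$.
\end{proof}

\section{Limiting distribution of the distance to the base}\label{sec:limit}

\begin{theorem}\label{thm:limit}
In the coupling of Section~\ref{sec:objects}, almost surely
\[
 \lim_{n\to\infty}\frac{R_n\log n}{n^{1/U}}=\gamma(U)Z\in(0,\infty).
\]
In particular, if $U_n$ is the fraction of $\pi_n$ at or behind card $1$, then $(U_n,\;n^{-1/U_n}R_n\log n)$ converges in distribution to $(U,\gamma(U)Z)$.
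\end{theorem}

Most moves are made while the last $O(n/\log n)$ cards in front of card $1$ arrive at the top for the first time. We will follow these cards with the delay equation down to a level $n/(\log n)^\theta$, and with \eqref{eq:window} from there on.

\subsection{Stability of the delay equation}

Gronwall's inequality with the constant of Lemma~\ref{lem:crude} is too weak to reach that level. The next lemma instead absorbs most of the error into a shift of the argument.

\begin{lemma}\label{lem:sharp}
Let $\alpha=16/u^2$. There is a constant $L=L(u)\ge1$ with the following property. Let $0<x\le1-u$, $s\le\nu(u,x)$ and $\eps(t)=\eps_0e^{\alpha t}$ with $\eps_0>0$. If $\tilde\eta$ is a profile with $\abs{\tilde\eta(t)-\eta_x(t)}\le\eps(t)$ for all $t\le s$, then
\[
 G_x\Bigl(s-\frac{u\eps(s)}8\Bigr)-\frac{L\eps(s)}x\le G[\tilde\eta,x](s)\le G_x\Bigl(s+\frac{u\eps(s)}8\Bigr)+\frac{L\eps(s)}x.
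\]
\end{lemma}
\begin{proof}
If $x>u/16$, then $s$ is bounded above by a constant, and Lemma~\ref{lem:crude} applies.

Suppose that $x\le u/16$, and put $\delta(t)=u\eps(t)/8$. Since $1-e^{-a}\ge a/2$ for $a\in[0,1]$, we have $\delta(t)-\delta(t-ux)\ge x\eps(t)$. Take $\psi,\Theta$ for $(\eta_x,x)$ and $\tilde\psi,\tilde\Theta$ for $(\tilde\eta,x)$. We claim that
\[
 \Theta(t-\delta(t))\le\tilde\Theta(t)\le\Theta(t+\delta(t))\qquad\text{for all }t\le s.
\]
This is clear for $t<0$. For $t\ge0$, let $t'=\tilde\psi(t)\le t-ux$. Then
\[
 t'+\delta(t')\le\psi(t)+x\eps(t)+\delta(t-ux)\le\psi(t)+\delta(t)\le\psi(t+\delta(t)),
\]
and in the same way $t'-\delta(t')\ge\psi(t-\delta(t))$. By \eqref{eq:Theta} and the monotonicity of $\Theta$, the claim for $t'$ implies the claim for $t$. It therefore holds by induction. Taking $t=s$ and using $\Theta(t)=t+xG_x(t)$ proves the lemma.
\end{proof}

\subsection{Approximation by the delay equation}

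Fix $0<u<v<1$ and $0<\theta<u/(1-u)$. Constants may depend on these parameters, and $n$ is large. Put
\[
 k_0=\lfloor(1-u)n\rfloor,\qquad i_0=\lfloor(1-v)n\rfloor,\qquad k_*=\lceil n(\log n)^{-\theta}\rceil,\qquad x_*=k_*/n.
\]
By Proposition~\ref{prop:mu} and the choice of $\theta$, we have $S:=\nu(u,x_*)=o(\log n)$.

\begin{proposition}\label{prop:fluid}
With probability $1-O(n^{-2})$,
\[
 \bigl|\eta_{x_*}(N_{k_*}(i)/n)-(1-i/n)\bigr|\le n^{-1/4}\qquad\text{for all }i\le i_0.
\]
\end{proposition}
\begin{proof}
We first compute the drift of $N_k(i)$ as $k$ decreases. We then follow a single position through the levels, and finally close an induction on $k$. Throughout, $k_*\le k\le k_0$, $i\le i_0$ and $\delta=n^{-1/3}$.

\step{1}{Drift and fluctuations.}
Let $\mathcal F_k$ be generated by the positions of the cards larger than $k$. It determines the $k$-game. Given $\mathcal F_k$, the rank $r$ of card $k$ among the blanks is uniform on $\{1,\ldots,k\}$.

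Let $\mathcal E_k\in\mathcal F_k$ be the event that for all $l\in[k,k_0]$ and all $i'\le n$, the number of cards at most $l$ beyond position $i'$ is within $n^{3/5}$ of $l(1-i'/n)$. By Hoeffding's inequality for sampling without replacement, $\P[\mathcal E_{k_*}]=1-O(n^{-2})$. On $\mathcal E_k$, we have $\beta_l(i)\ge ul$ for $l\in[k,k_0]$. Also, $N_{k_0}(i)$ is the number of cards larger than $k_0$ ahead of position $i$, so
\begin{equation}\label{eq:initial}
 \eta_{k_0/n}(N_{k_0}(i)/n)=1-i/n+O(\delta).
\end{equation}
Let $A_k(i)=N_{k-1}(i)-N_k(i)$. On $\mathcal E_k$, iterating \eqref{eq:A} gives $N_k(i)\le Cn(n/k)^{1/u}$, and hence $0\le A_k(i)\le(\log n)^C$. Apply Azuma's inequality to the martingale differences $\mathbf 1_{\mathcal E_l}(A_l(i)-\E[A_l(i)\mid\mathcal F_l])$. With probability $1-O(n^{-2})$, the event $\mathcal E_{k_*}$ holds and
\[
 M_k(i):=\frac1n\sum_{k<l\le k_0}\bigl(A_l(i)-\E[A_l(i)\mid\mathcal F_l]\bigr)\in[-\delta,\delta]\qquad\text{for all }k,i.
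\]
We work on this event from now on.

With $Y$ taken at level $k$, define the profile $\tilde\eta_k(s)=\max\{u,Y(\lfloor ns\rfloor)/k\}$. Suppose that $0\le s\le N_k(i_0)/n$, and let $i\le i_0$ be the largest position with $N_k(i)\le ns$. Then
\begin{equation}\label{eq:inverse}
 \tilde\eta_k(s)=Y(\lfloor ns\rfloor)/k=1-i/n+O(\delta).
\end{equation}
Indeed, for $i<i_0$ the blanks counted by $Y$ are exactly those beyond position $i$. For $i=i_0$, they are those behind the first live card at or beyond position $i_0$, and on $\mathcal E_k$ that card is within $O(n^{3/5})$ places.

For an integer $t<z_k$, let $H(t)$ be the number of pairs $(r,m)$ with $m\ge0$ and $\Phi^m(z_r)\le t$. It vanishes for $t<0$. Separating the pairs with $m=0$ and using Lemma~\ref{lem:insert}(ii) gives
\[
 H(t)=k-Y(t)+H(t-Y(t)).
\]
Comparing with \eqref{eq:G}, we get $H(t)/k=G[\tilde\eta_k,k/n](t/n)$ for $t\le N_k(i_0)$. The plays counted by $A_k(i)$ include all those before time $N_k(i)$ and none after it. So Lemma~\ref{lem:insert}(iii) gives
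\begin{equation}\label{eq:drift}
 G[\tilde\eta_k,k/n]\Bigl(\frac{N_k(i)-1}n\Bigr)\le\E[A_k(i)\mid\mathcal F_k]\le G[\tilde\eta_k,k/n]\Bigl(\frac{N_k(i)}n\Bigr).
\end{equation}

\step{2}{Following one position.}
Let $\eps_k(s)=n^{-3/10}(n/k)^{8L/u}e^{\alpha s}$. For $0\le s\le S$, this is $n^{-3/10+o(1)}$. Call level $k$ \emph{good} if
\[
 N_k(i_0)/n\le\nu(u,k/n)\quad\text{and}\quad\abs{\tilde\eta_k(s)-\eta_{k/n}(s)}\le\eps_k(s)\text{ for }0\le s\le N_k(i_0)/n.
\]
Fix $k$, $i$ and $s\in[0,S]$. Suppose that every level $l\in(k,k_0]$ is good and has $N_l(i)\le ns$. We claim that
\begin{equation}\label{eq:track}
 \bigl|\eta_{k/n}(N_k(i)/n)-(1-i/n)\bigr|\le\eps_k(s)/2.
\end{equation}

For $k\le l\le k_0$, put $X_l=N_l(i)/n-M_l(i)+u\eps_k(s)/8+2\delta$. By \eqref{eq:drift} and Lemma~\ref{lem:sharp}, for $l>k$,
\[
 X_{l-1}\le X_l+\frac1nG_{l/n}(X_l)+\frac{L\eps_l(s)}l.
\]
By \eqref{eq:delay} and Lemma~\ref{lem:crude}, on the region $x\ge x_*$, $t\le S+1$, the function $G_x(t)$ is bounded by $n^{o(1)}$ and is $n^{o(1)}$-Lipschitz in $(x,t)$. So $X_l+G_{l/n}(X_l)/n$ is within $n^{-2+o(1)}$ of the value at $x=(l-1)/n$ of the solution of $-X'(x)=G_x(X(x))$ with $X(l/n)=X_l$.

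The quantity $\eta_x(X(x))$ is constant along every solution of this differential equation. This is because a solution either is one of the curves $\nu(y,\cdot)$, or stays below $0$, or stays above $\nu(u,\cdot)$. Since $\eta_x$ is nonincreasing and $u^{-1}$-Lipschitz, it follows that
\[
 \eta_{(l-1)/n}(X_{l-1})\ge\eta_{l/n}(X_l)-\frac{L\eps_l(s)}{ul}-n^{-2+o(1)}.
\]
Sum over $l$, using \eqref{eq:initial} and $\sum_{l>k}\eps_l(s)/l\le u\eps_k(s)/(8L)$. This gives
\[
 \eta_{k/n}(N_k(i)/n)\ge\eta_{k/n}(X_k)\ge1-i/n-\eps_k(s)/4-O(\delta).
\]
The opposite bound is proved in the same way, with $X_l=N_l(i)/n-M_l(i)-u\eps_k(s)/8-2\delta$ and the lower bounds in \eqref{eq:drift} and Lemma~\ref{lem:sharp}. Since $\delta=o(\eps_k(s))$, we obtain \eqref{eq:track}.

\step{3}{All levels are good.}
Suppose that the levels in $(k,k_0]$ are good. Let $0\le s\le\min\{N_k(i_0)/n,\nu(u,k/n)\}$, and take $i$ as in \eqref{eq:inverse}. Since $N_l(i)\le N_k(i)\le ns$ for $l>k$, \eqref{eq:track} gives
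\[
 \eta_{k/n}(s)\le\eta_{k/n}(N_k(i)/n)\le1-i/n+\eps_k(s)/2.
\]
If $i=i_0$, then $ns=N_k(i)$, and \eqref{eq:track} gives the matching lower bound. Otherwise, let $k'\in[k,k_0]$ be the largest level with $N_{k'}(i+1)>ns$. Then \eqref{eq:track} applies to $k'$ and $i+1$. As $\eta_x(s)$ is nonincreasing in $x$,
\[
 \eta_{k/n}(s)\ge\eta_{k'/n}(s)\ge\eta_{k'/n}(N_{k'}(i+1)/n)\ge1-(i+1)/n-\eps_k(s)/2.
\]
Together with \eqref{eq:inverse}, these bounds give $\abs{\tilde\eta_k(s)-\eta_{k/n}(s)}\le\eps_k(s)$.

The value $s=\nu(u,k/n)$ cannot be in the range considered, since there we would have $\eta_{k/n}(s)=u$ and $\tilde\eta_k(s)\ge v-O(\delta)$. Hence $N_k(i_0)/n<\nu(u,k/n)$, and level $k$ is good. By induction all levels are good, and the proposition follows from \eqref{eq:track} with $k=k_*$ and $s=S$.
\end{proof}

\subsection{The smallest cards}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
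The interval $(0,1)$ is covered by countably many intervals $(v,v')$ with $v'<1$ for which we can choose $u$ and $\theta$ satisfying $u<v<v'<\theta<u/(1-u)$. Fix such parameters and work on the event $U\in(v,v')$. Almost surely, \eqref{eq:dkw} and Lemma~\ref{lem:Z} hold, the derivative $\rho(U)$ exists and lies in $(0,\infty)$, and the conclusion of Proposition~\ref{prop:fluid} holds for all large $n$. The rest of the argument is deterministic.

For $y\ge U$, let $i(y)=1+\#\{l\le n:\xi_l>y\}$. Then $i(U)=\pi_n^{-1}(1)$, $\beta_l(i(y))=B_l(y)$ and $1-i(y)/n=y+O(n^{-1/3})$. The factors $1+1/B_l(y)$ with $2\le l\le k$ and $\xi_l\le y$ telescope to $B_{k+1}(y)\sim ky$. By Lemma~\ref{lem:Z}, uniformly for $y\in[U,U+o(1)]$,
\begin{equation}\label{eq:Pi}
 \Pi_{k_*}(i(y))=(1+o(1))\,\frac ZU\,k_*^{1/y-1}.
\end{equation}

Fix $h>0$. Let $y_m=U+mh/\log n$ and $K=\lceil\sqrt{\log n}\,\rceil$, and put $\Delta_k^m=N_k(i(y_m))-N_k(i(y_{m+1}))$. Then
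\[
 R_n=N_1(i(y_K))+\sum_{m=0}^{K-1}\Delta_1^m.
\]
We have $n^{1/y_m}\le n^{1/U}e^{-mh}$. By \eqref{eq:product} and Lemma~\ref{lem:Z}, the first term is $O(n^{1/y_K})=o(n^{1/U}/\log n)$.

Let $I_m^+$ and $I_m^-$ be the interval $[y_m,y_{m+1}]$ enlarged and shrunk by $2n^{-1/4}$ at each end. By Proposition~\ref{prop:fluid}, $\Delta^m_{k_*}/n$ lies between the absolute increments of $\nu(\cdot,x_*)$ over $I_m^-$ and over $I_m^+$. On these intervals, $x_*^{1/y}$ varies by a factor $1+o(1)$. It is also at most $x_*^{1/v'}=o(1/\log n)$, because $\theta>v'$. So \eqref{eq:murate} gives, uniformly in $m<K$,
\[
 \Delta^m_{k_*}+k_*\le(1+o(1))\,nx_*^{1-1/y_m}\bigl(\mu(I_m^+)+o(1/\log n)\bigr),
\]
and the corresponding lower bound on $\Delta^m_{k_*}-k_*$ with $I_m^-$. Combining these with \eqref{eq:window} and \eqref{eq:Pi}, and using $k_*=nx_*$, we obtain
\begin{align*}
 \Delta_1^m&\le(1+o(1))\,\frac ZU\,n^{1/y_m}\bigl(\mu(I_m^+)+o(1/\log n)\bigr),\\
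 \Delta_1^m&\ge(1+o(1))\,\frac ZU\,n^{1/y_{m+1}}\bigl(\mu(I_m^-)-o(1/\log n)\bigr).
\end{align*}

For fixed $m$, differentiability at $U$ gives $\mu(I_m^\pm)\sim\rho(U)h/\log n$, and $n^{1/y_m}\sim n^{1/U}e^{-mh/U^2}$. Differentiability at $U$ also gives $\mu(I_m^+)=O((m+1)/\log n)$ uniformly in $m<K$. We may therefore sum over $m$ by dominated convergence. Every limit point of $n^{-1/U}R_n\log n$ lies between
\[
 \frac{Z\rho(U)}U\,h\sum_{m\ge1}e^{-mh/U^2}\qquad\text{and}\qquad\frac{Z\rho(U)}U\,h\sum_{m\ge0}e^{-mh/U^2}.
\]
As $h\to0$, both bounds tend to $U\rho(U)Z=\gamma(U)Z$. The last assertion of the theorem follows because $U_n=U+O(n^{-1/3})$ by \eqref{eq:dkw}.
\end{proof}

\section{Further questions}

The logarithm in Theorem~\ref{thm:sizes}(i) comes from Lemma~\ref{lem:spread}, which uses only one forbidden starting time at each level. There should usually be many more.

\begin{question}
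Does $(\abs{T_n}-(n-1)!)/(n-2)!$ converge to a finite limit?
\end{question}

\noindent Our argument defines $\gamma$ only almost everywhere.

\begin{question}
Is $\gamma$ continuous? Does it, or $\kappa$, have a closed form?
\end{question}

\noindent The largest trees hold a vanishing fraction of all permutations, so Theorem~\ref{thm:sizes} leaves the typical component open.

\begin{question}
How many vertices does the tree containing $\pi_n$ typically have, and does this tree have a scaling limit?
\end{question}

\end{document}
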